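\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Fillings of unit cotangent bundles]{Fillings of unit cotangent bundles via the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Ozbagci showed that, for a closed nonorientable surface of genus at least two, the disk cotangent bundle is the only minimal weak symplectic filling of the unit cotangent bundle, up to s-cobordism rel boundary. We give a short proof of their theorem. Contact geometry is used only to obtain a handle decomposition with few $2$-handles, and the homotopy type of the filling then follows by elementary topology. The proof needs neither the corresponding theorem for orientable surfaces nor the Seiberg--Witten theory behind it.
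\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Fix a Riemannian metric on a closed connected surface $M$. The covectors of length at most one form the disk cotangent bundle $DT^*M$, whose boundary is the unit cotangent bundle $p: ST^*M\to M$. The Liouville form defines the canonical contact structure $\xi_{can}$ on $ST^*M$. The disk bundle is a Stein filling of $\xi_{can}$, and one would like to know how far another filling can differ from it.

For the sphere and the torus, every minimal strong filling is diffeomorphic to $DT^*M$, by theorems of McDuff \cite{mc} and Wendl \cite{we} respectively. Stipsicz \cite{s} had earlier determined the Stein fillings for the torus up to homeomorphism. For orientable surfaces of higher genus, Sivek and Van Horn-Morris \cite{sm} proved that Stein fillings are unique up to s-cobordism rel boundary, and Li, Mak and Yasui \cite{lmy} computed the homology of all exact fillings.

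The nonorientable case was settled by Li and Ozbagci. Write $N_k$ for the connected sum of $k$ real projective planes. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Li and Ozbagci \cite{lo}]\label{thm: main}
If $k\geq 2$, then every minimal weak symplectic filling of $(ST^*N_k,\xi_{can})$ is s-cobordant rel boundary to $DT^*N_k$.
\end{theorem}

An \emph{s-cobordism rel boundary} between compact $4$-manifolds $X_0$ and $X_1$ is a compact $5$-manifold $Z$ bounded by $X_0\cup(\partial X_0\times[0,1])\cup X_1$, glued using some diffeomorphism $\partial X_0\cong\partial X_1$, for which both inclusions $X_j\to Z$ are simple homotopy equivalences. As in the proofs in \cite{lo} and \cite{sm}, $Z$ is a topological manifold. It is a product when its fundamental group is polycyclic \cite[Theorem 7.1A]{fq}, which applies to the Klein bottle $N_2$.

\begin{corollary}[\cite{lo}]
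Up to homeomorphism, $DT^*N_2$ is the only minimal weak symplectic filling of $(ST^*N_2,\xi_{can})$.
\end{corollary}

The case $k=1$ must be excluded, since the disk bundle of Euler number $-4$ over $S^2$ is then a second minimal filling \cite{mc}.

The proof in \cite{lo} starts from a planar open book, lists the possible homology classes of the vanishing cycles of a filling, and computes its homology. It then passes to a double cover and applies the results of \cite{sm}, which rest on an embedding in a K3 surface and on the Seiberg--Witten theory of symplectic Calabi--Yau surfaces. A spectral sequence determines the fundamental group, and a rigidity theorem of Khan provides the s-cobordism.

We keep the open book at the beginning and Khan's theorem at the end. What lies between is replaced by a count of Dehn twists (Section~\ref{sec: euler}) and a purely topological statement (Proposition~\ref{prop: top}). Besides basic algebraic topology, the latter uses only the residual properties of surface groups.

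The use of a tower of cyclic covers to control the fundamental group comes from \cite[Section 4]{sm}, where it is credited to Agol. Euler characteristics and Betti numbers of finite covers are also compared there. In \cite{sm}, however, the homology of each cover in the tower is found by gauge theory. Our main observation is that Poincar\'e--Lefschetz duality (Lemma~\ref{lem: duality}) does this job, starting from a bound on the Euler characteristic, which every finite cover inherits. Two further short arguments show that the circle fiber dies in the filling and that the filling is aspherical.

\subsection{Notation}
The right-handed Dehn twist about a curve $\gamma$ is written $D(\gamma)$. Betti numbers are rational, and homology is integral unless otherwise indicated. Covers are connected and based, so that their fundamental groups are subgroups of that of the base. A \emph{$2$-handlebody} is a compact connected oriented smooth $4$-manifold built from handles of index at most two.

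\section{Euler characteristic of the fillings}\label{sec: euler}

This section establishes the one property of the fillings that we need.

\begin{proposition}\label{prop: euler}
For $k\geq 2$, every minimal weak symplectic filling $W$ of $(ST^*N_k,\xi_{can})$ is a $2$-handlebody with $\chi(W)\leq\chi(N_k)$.
\end{proposition}

Two known results reduce this to a statement about Dehn twists. Let $F_k$ be a disk with $2k+1$ holes, labeled $c,a_1,\dots,a_k,b_1,\dots,b_k$.

\begin{theorem}[Oba and Ozbagci {\cite[Theorem 3.7]{oo}}]\label{thm: oo}
The contact manifold $(ST^*N_k,\xi_{can})$ is supported by an open book with page $F_k$ and monodromy
$$\phi_k=D(V_0)D(V_1)\cdots D(V_{k+1}),$$
for certain simple closed curves $V_j$. The set of holes enclosed by $V_j$ is $\{c,a_1,\dots,a_k\}$ for $j=0$, is $\{a_j,b_j\}$ for $1\leq j\leq k$, and is $\{c,b_1,\dots,b_k\}$ for $j=k+1$.
\end{theorem}

\begin{theorem}[Wendl \cite{we}, Niederkr\"uger and Wendl \cite{nw}]\label{thm: nw}
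Suppose that a contact $3$-manifold is supported by an open book with planar page $F$ and monodromy $\phi$. Then each minimal weak symplectic filling is diffeomorphic to the Lefschetz fibration over the disk given by some factorization $\phi=D(\gamma_1)\cdots D(\gamma_n)$ with every $\gamma_j$ homologically nontrivial in $F$. In particular, it is obtained from $F\times D^2$ by attaching $n$ $2$-handles.
\end{theorem}

The count below uses the multiplicities of Plamenevskaya and Van Horn-Morris \cite{pv}. The exclusion of curves around a single hole is also a step in \cite[Section 2]{lo}.

\begin{proof}[Proof of Proposition~\ref{prop: euler}]
By Theorems~\ref{thm: oo} and~\ref{thm: nw}, $W$ is a $2$-handlebody with $\chi(W)=n-2k$, where $\phi_k=D(\gamma_1)\cdots D(\gamma_n)$ and every $\gamma_j$ encloses at least one hole. Since $\chi(N_k)=2-k$, we must show that $n\leq k+2$.

Fill in all but two of the holes. The result is a pair of pants, whose mapping class group is free abelian on the three boundary twists. Hence the numbers of curves $\gamma_j$ enclosing only the first hole, only the second, or both, depend only on $\phi_k$. Reading them off from Theorem~\ref{thm: oo}, we find:
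\begin{enumerate}
\item each hole is enclosed by exactly two of the curves;
\item for $i\neq j$, no curve encloses both $a_i$ and $b_j$;
\item every other pair of holes is enclosed by exactly one curve.
\end{enumerate}

Set aside the two curves enclosing $c$. By (3), each of the other $2k$ holes is enclosed by exactly one of these two, so by (1) it is enclosed by exactly one of the remaining $n-2$ curves. The remaining curves therefore partition these $2k$ holes into $n-2$ nonempty sets. If a curve enclosed $a_i$ alone, then by (3) the second curve around $a_i$ would enclose $b_i$ and every $a_j$. This violates (2), as $k\geq2$. By symmetry, no curve encloses $b_i$ alone. So each set has at least two elements, and $n-2\leq k$.
\end{proof}

\section{Homotopy type of the fillings}\label{sec: homotopy}

No more contact geometry is needed. We will deduce Theorem~\ref{thm: main} from the following statement, in which $M$ may be orientable or not.

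\begin{proposition}\label{prop: top}
Let $M$ be a closed connected surface, and let $W$ be a $2$-handlebody with $\partial W\cong ST^*M$ and $\chi(W)\leq\chi(M)\leq 0$. Then there is a homotopy equivalence $W\to DT^*M$ that restricts to a diffeomorphism of the boundaries.
\end{proposition}

We first collect some standard facts. The fundamental group of a closed orientable surface is residually free \cite{ba}, and hence residually a finite $2$-group \cite{iw}. That is, its normal subgroups of $2$-power index intersect trivially. It follows that all closed surface groups are residually finite.

A $2$-handlebody $X$ is homotopy equivalent to a finite $2$-complex, and its finite covers are $2$-handlebodies. Turned upside down, $X$ is built on $\partial X$ with handles of index at least two. Thus $\partial X$ is connected and $\pi_1(\partial X)\to\pi_1(X)$ is onto.

\begin{lemma}\label{lem: duality}
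Every $2$-handlebody $X$ satisfies $2b_1(X)\geq b_1(\partial X)+1-\chi(X)$.
\end{lemma}

\begin{proof}
The sequence $H_2(X,\partial X)\to H_1(\partial X)\to H_1(X)$ is exact, and its first term is isomorphic to $H^2(X)$. Therefore
$$b_1(\partial X)-b_1(X)\leq b_2(X)=\chi(X)-1+b_1(X),$$
which is the claim.
\end{proof}

From now on $M$ and $W$ are as in Proposition~\ref{prop: top}. Identify $\partial W$ with $Y=ST^*M$, and let $R$ be the kernel of $\pi_1(Y)\to\pi_1(W)$, so that $\pi_1(W)=\pi_1(Y)/R$. A finite cover $Y'\to Y$ with $R\subset\pi_1(Y')$ extends to a cover $W'\to W$ of the same degree, namely the one with $\pi_1(W')=\pi_1(Y')/R$.

\begin{lemma}\label{lem: kernel}
We have $R\subset\ker p_*$, possibly after changing the identification $\partial W\cong Y$ when $\chi(M)=0$.
\end{lemma}

\begin{proof}
\emph{Suppose that $\chi(M)<0$.} Put $K=p_*(R)$, and call a finite cover $M'\to M$ \emph{admissible} if $K\subset\pi_1(M')$. We claim:
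\begin{equation}\label{eq: claim}
\text{if $M'$ is admissible, then every homomorphism $\pi_1(M')\to\Z$ kills $K$.}\tag{$*$}
\end{equation}
Indeed, the cover $Y'=ST^*M'$ of $Y$ has fundamental group $p_*^{-1}(\pi_1(M'))\supset R$. So it extends to a cover $W'$ of $W$, and
$$\chi(W')\leq\chi(M')\leq 2-b_1(M').$$
The fiber has finite order in $H_1(Y')$: it is killed by the nonzero Euler number if $M'$ is orientable, and by $2$ otherwise. Hence $b_1(Y')=b_1(M')$, and Lemma~\ref{lem: duality} gives $2b_1(W')\geq 2b_1(Y')-1$. As Betti numbers are integers, $b_1(W')\geq b_1(Y')$, and the surjection $H_1(Y';\Q)\to H_1(W';\Q)$ is an isomorphism. Since $R$ dies in $\pi_1(W')$, it dies in $H_1(Y';\Q)$. Thus $K$ dies in $H_1(M';\Q)$, which proves \eqref{eq: claim}.

By \eqref{eq: claim}, a double cover of an admissible $M'$ is admissible whenever its class in $H^1(M';\Z_2)$ has an integral lift. We first use this to find an orientable admissible cover $\Sigma$. Since $b_1(M)>0$, some double cover of $M$ is admissible, and it has even Euler characteristic. If it is nonorientable, its fundamental group is $\langle x_1,\dots,x_{2m}\mid x_1^2\cdots x_{2m}^2\rangle$ for some $m$. Then $x_j\mapsto(-1)^j\in\Z$ is an integral lift of $w_1$, so its orientation cover is admissible.

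Every class in $H^1(\Sigma;\Z_2)$ has an integral lift, and the same holds for the finite covers of $\Sigma$. So all iterated double covers of $\Sigma$ are admissible. These include all regular covers of $2$-power degree, because a nontrivial finite $2$-group has a subgroup of index two. Since $\pi_1(\Sigma)$ is residually a finite $2$-group, $K$ is trivial.

\emph{Suppose that $\chi(M)=0$.} If $M$ is the torus, then $Y=T^3$, and Lemma~\ref{lem: duality} gives $b_1(W)\geq2$. So $R\subset\Z^3$ has rank at most one, and an element of $SL_3(\Z)$, acting on $T^3$, carries it into $\ker p_*$.

If $M$ is the Klein bottle, write it as $(\mathbb{R}\times S^1)/\big((x,y)\sim(x+1,-y)\big)$. With $\theta$ the angle of a covector,
$$Y=(\mathbb{R}\times T^2)/\big((x,y,\theta)\sim(x+1,-y,-\theta)\big).$$
Thus $\pi_1(Y)=\Z^2\rtimes_{-1}\Z$, the vector $(0,1)\in\Z^2$ generates $\ker p_*$, and $b_1(Y)=1$. Lemma~\ref{lem: duality} gives $b_1(W)\geq1$, which forces $R\subset\Z^2$. Hence the double cover $T^3\to Y$ extends over $W$, and $R$ has rank at most one by the torus case. The linear action of $SL_2(\Z)$ on $(y,\theta)$ descends to $Y$, and one of its elements carries $R$ into $\ker p_*$.
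\end{proof}

\begin{lemma}\label{lem: extend}
If $R\subset\ker p_*$, then $p:Y\to M$ extends to a homotopy equivalence $f:W\to M$.
\end{lemma}

\begin{proof}
Build $W$ on $Y$ with handles of index at least two. The map $p$ extends over the $2$-handles because their attaching circles represent elements of $R$, and over the other handles because $M$ is aspherical. Let $f$ be a smooth extension. We show that $f$ is an isomorphism on $\pi_1$ and that $W$ is aspherical, which suffices by Whitehead's theorem.

Choose a regular value $q$ of $f$ and a base point on the circle $p^{-1}(q)$, and let $\tau\in\pi_1(W)$ be the class of this circle. Since $p_*$ and $\pi_1(Y)\to\pi_1(W)$ are onto, $f_*$ is onto and its kernel is the cyclic group $\langle\tau\rangle$. The compact surface $f^{-1}(q)$ has boundary $p^{-1}(q)$. It is orientable, because $W$ is orientable and its normal bundle is trivial. So $\tau$ is a product of commutators of loops in $f^{-1}(q)$. These loops lie in the abelian group $\ker f_*$. Hence $\tau=1$, and $f_*$ is an isomorphism.

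Now let $W'$ be any finite cover of $W$, and let $M'$ be the corresponding cover of $M$. As $M'$ is aspherical and has the same fundamental group as $W'$, Hopf's exact sequence reads
$$\pi_2(W')\to H_2(W')\to H_2(M')\to 0.$$
From $b_1(W')=b_1(M')$ and $\chi(W')\leq\chi(M')$ we get $b_2(W')\leq b_2(M')$. Since $H_2(W')$ is free abelian, the Hurewicz map $\pi_2(W')\to H_2(W')$ is zero.

Replace $W$ by a homotopy equivalent finite $2$-complex $C$, and let $z$ be a cellular $2$-cycle in the universal cover $\widetilde{C}$. Its class is spherical by the Hurewicz theorem. Only finitely many deck transformations carry one cell of $z$ to another, so by residual finiteness the cells of $z$ have distinct images in some finite cover $C'$. The image of $z$ is nullhomologous in $C'$ by the previous paragraph, and so it vanishes as a chain, because $C'$ has no $3$-cells. Therefore $z=0$. Thus $\widetilde{C}$ is a simply connected $2$-complex with $H_2(\widetilde{C})=0$, and it is contractible.
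\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: top}]
Choose the identification $\partial W\cong Y$ by Lemma~\ref{lem: kernel} and $f$ by Lemma~\ref{lem: extend}. View $f$ as a map to the zero section of $DT^*M$. Attach a collar $Y\times[0,1]$ to $W$ along $Y\times\{0\}$, and extend $f$ over it by $(v,s)\mapsto sv$. The result is a homotopy equivalence to $DT^*M$ that is the identity on the boundary.
\end{proof}

The last ingredient is a general result of surgery theory. We state only the case that we use.

\begin{theorem}[Khan {\cite[Theorem 1.22 and Corollary 1.23]{k}}]\label{thm: khan}
Let $X_0\to X_1$ be a homotopy equivalence of compact aspherical $4$-manifolds that restricts to a homeomorphism of the boundaries. If $\pi_1(X_1)$ is word hyperbolic or virtually polycyclic, then $X_0$ and $X_1$ are topologically s-cobordant relative to this identification of their boundaries.
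\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $W$ be a minimal weak symplectic filling of $(ST^*N_k,\xi_{can})$ with $k\geq2$. By Propositions~\ref{prop: euler} and~\ref{prop: top}, there is a homotopy equivalence $W\to DT^*N_k$ that restricts to a diffeomorphism of the boundaries. The target is aspherical, and its fundamental group is polycyclic for $k=2$ and word hyperbolic for $k\geq3$. Theorem~\ref{thm: khan} provides the s-cobordism.
\end{proof}

\begin{remark}
For $k\geq3$ the s-cobordism respects the given identification of $\partial W$ with $ST^*N_k$. For $k=2$ the change of identification in Lemma~\ref{lem: kernel} cannot be avoided, since there are contactomorphisms of $(ST^*N_2,\xi_{can})$ that do not extend to homeomorphisms of $DT^*N_2$ \cite[Theorem 1.1]{oz}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ba} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962), 423--438.

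\bibitem{fq} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem{iw} K. Iwasawa, \emph{Einige S\"atze \"uber freie Gruppen}, Proc. Imp. Acad. Tokyo 19 (1943), 272--274.

\bibitem{k} Q. Khan, \emph{Homotopy invariance of 4-manifold decompositions: connected sums}, Topology Appl. 159 (2012), 3432--3444.

\bibitem{lmy} T.-J. Li, C. Y. Mak and K. Yasui, \emph{Calabi--Yau caps, uniruled caps and symplectic fillings}, Proc. Lond. Math. Soc. 114 (2017), 159--187.

\bibitem{lo} Y. Li and B. Ozbagci, \emph{Fillings of unit cotangent bundles of nonorientable surfaces}, Bull. Lond. Math. Soc. 50 (2018), no. 1; arXiv:1609.01891.

\bibitem{mc} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{nw} K. Niederkr\"uger and C. Wendl, \emph{Weak symplectic fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 801--853.

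\bibitem{oo} T. Oba and B. Ozbagci, \emph{Canonical contact unit cotangent bundle}, Adv. Geom. 18 (2018), no. 4; arXiv:1601.05574.

\bibitem{oz} B. Ozbagci, \emph{Legendrian surgery on the unit cotangent bundle of the Klein bottle and infinitely many Stein fillings}, arXiv:2611.19217.

\bibitem{pv} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. 14 (2010), 2077--2101.

\bibitem{sm} S. Sivek and J. Van Horn-Morris, \emph{Fillings of unit cotangent bundles}, Math. Ann. 368 (2017), 1063--1080; arXiv:1510.06736.

\bibitem{s} A. I. Stipsicz, \emph{Gauge theory and Stein fillings of certain 3-manifolds}, Turkish J. Math. 26 (2002), 115--130.

\bibitem{we} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\end{thebibliography}

\end{document}
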